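\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{qst}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{ntn}[theorem]{Notation}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{disc}[theorem]{Discussion}
\newtheorem{expl}[theorem]{Example}

\newcommand{\trg}{T_{\mathbf{rg}}}
\newcommand{\xc}{\mathbf{c}}
\newcommand{\mk}{\mathcal{K}}
\newcommand{\mon}{\mathfrak{C}}
\newcommand{\rstr}{\upharpoonright}
\newcommand{\ocirc}{\odot}

\title{Short proofs of two theorems on shearing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Malliaris and Shelah characterized the countable contexts for which the random
graph is superstable, and showed that for each $n>k\geq 2$ some countable
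context separates the random graph from the generic clique-free hypergraph
$T_{n,k}$. We give short proofs of both theorems. The characterization is
proved by direct constructions on graphs, without Ehrenfeucht--Mostowski models.
The separation is proved with a different context, which works for all $n$ and
$k$ at once.
\end{abstract}

\maketitle

The theory $\trg$ of the random graph and the hypergraph theories $T_{n,k}$,
$n>k\geq 2$, look alike from the point of view of dividing. In \cite{MS-sep},
Malliaris and Shelah defined a more sensitive notion, \emph{shearing}, in which
the linear order indexing an indiscernible sequence is replaced by a richer
structure. This structure is specified by a \emph{context} $\xc$, and each
countable context has its own notion of superstability. In \cite{MS} they proved
two main theorems. The first says that $\trg$ is $\xc$-unsuperstable exactly
when $\xc$ has a combinatorial property called $\ocirc$. The second says that
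for each $n>k\geq 2$ there is a countable context for which $\trg$ is
superstable and $T_{n,k}$ is not. We reprove these as Theorems \ref{t:char} and
\ref{t:sep}, the second in the stronger form that one context serves for all
$n,k$.

The proofs become shorter for three reasons. First, in these theories instances
of shearing can be placed side by side, so it is enough to produce one at a time.
This replaces the chain of Ehrenfeucht--Mostowski templates in \cite[\S 3]{MS}.
Second, the unary predicates of our index models are consecutive intervals. The
superstability of $\trg$ then comes from one finite amalgamation, and the
minimization of crossings in \cite[\S 5]{MS} is not needed. Third, our index
models forbid no cliques, since an $n$-partite hypergraph has no clique of size
$n+1$ anyway. This makes the context independent of $n,k$. It also means that
the one substantial result we quote is the unrestricted
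Ne\v{s}et\v{r}il--R\"odl theorem, whereas \cite{MS} uses the version with
forbidden substructures.

Several ideas are retained from \cite{MS}: the formulas which shear, the role of
collisions between positive and negative parameters, and the use of transitivity
of equality to exclude collisions, in an argument which \cite{MS} traces to
\cite[Claim 5.10]{MS-int}. Ordered hypergraphs with consecutive parts were shown
to form a Ramsey class, and were used to index indiscernibles, by Chernikov,
Palac\'in and Takeuchi \cite{CPT}. No result of these papers is assumed below.

\section{Preliminaries}

This section sets out the definitions of \cite{MS-sep} and \cite{MS} in the
notation we shall use.

\begin{conv}
Theories are complete, types have finitely many variables, and $\mon$ is the
monster model. For finite tuples from index models, $u \equiv v$ means that $u$
and $v$ have the same quantifier-free type. A family
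$\langle \bar{b}_v \rangle$, indexed by elements or tuples of an index model, is
\emph{indiscernible over $A$} if $v^1 \cdots v^m \equiv w^1 \cdots w^m$ implies
that $\bar{b}_{v^1} \cdots \bar{b}_{v^m}$ and
$\bar{b}_{w^1} \cdots \bar{b}_{w^m}$ have the same type over $A$.
\end{conv}

\begin{defn} \label{d:imc}
An \emph{index model class} is an isomorphism-closed class $\mk$ of expansions
of linear orders, in a fixed signature, such that:
\begin{enumerate}
\item A model is in $\mk$ if and only if all its finitely generated submodels
are.
\item Every member of $\mk$ extends to some $J \in \mk$ which is
\emph{$\aleph_0$-saturated}, meaning $\aleph_0$-universal and
$\aleph_0$-homogeneous. That is, for finite tuples $u$ from $J$ and $u'v'$ from
any member of $\mk$,
\begin{equation} \tag{$*$} \label{sat}
u \equiv u' \ \Longrightarrow\ uv \equiv u'v' \text{ for some $v$ from $J$}.
\end{equation}
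\item $\mk$ is \emph{Ramsey}. That is, suppose $J \in \mk$ is
$\aleph_0$-saturated and $\langle \bar{b}_r : r \in J \rangle$ are tuples in a
model $M$, with lengths determined by the quantifier-free type of $r$. Then some
elementary extension of $M$ contains an indiscernible family
$\langle \bar{a}_r : r \in J \rangle$ such that
$\theta(\bar{a}_{r_1}, \dots, \bar{a}_{r_m})$ holds whenever
$\theta(\bar{b}_{s_1}, \dots, \bar{b}_{s_m})$ holds for all
$s_1 \cdots s_m \equiv r_1 \cdots r_m$ in $J$.\footnote{In \cite{MS-sep} this is
phrased in terms of templates. To obtain that form, Skolemize $M$ and take the
template of $\langle \bar{a}_r : r \in J \rangle$.}
\end{enumerate}
\end{defn}

\begin{defn} \label{d:context}
A \emph{countable context} is a pair $\xc = (I, \mk)$, where $\mk$ is an index
model class, $I \in \mk$ is countable and not finitely generated, and the
following holds. If $J \supseteq I$ is $\aleph_0$-saturated, $u$ is a finite
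tuple from $I$, and $r \in J$ is outside the submodel generated by $u$, then
$ur' \equiv ur$ for infinitely many $r' \in J$.
\end{defn}

\begin{ntn}
Given a countable context, $J$ denotes an $\aleph_0$-saturated extension of $I$
in $\mk$, and $S \subseteq U$ denote finite subsets of $I$. We write
$t = \langle r : r \in U \rangle$ for the tuple listing $U$, and
\[ Y_J(S,U) = \{ v \in J^U : v \equiv t, \text{ and } v_r = r
\text{ for all } r \in S \} \]
for the set of realizations in $J$ of the quantifier-free type of $t$ over $S$.
\end{ntn}

\begin{defn} \label{d:shear}
The formula $\varphi(\bar{x}, \bar{c})$ \emph{$(S,U)$-shears over $A$} if for
some $J$ there is a family $\langle \bar{b}_v : v \in Y_J(S,U) \rangle$ in
$\mon$, indiscernible over $A$, such that $\bar{b}_t = \bar{c}$ and
$\{ \varphi(\bar{x}, \bar{b}_v) : v \in Y_J(S,U) \}$ is inconsistent.
\end{defn}

In \cite{MS} the family is indexed by all finite tuples from $J$, with $S$ named
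by constants. This is equivalent: restrict to $Y_J(S,U)$ in one direction, and
assign the empty tuple to all other indices in the other. The constants can be
dropped because every member of $Y_J(S,U)$ already lists $S$.

\begin{defn} \label{d:unss}
$T$ is \emph{$\xc$-unsuperstable} if there are nonempty finite sets
$I_0 \subseteq I_1 \subseteq \cdots$ with union $I$, nonempty sets
$B_0 \subseteq B_1 \subseteq \cdots$ in $\mon$, and a partial type $p$ over
$\bigcup_m B_m$, such that for each $m$ some formula of $p \rstr B_{m+1}$
$(I_m, I_{m+1})$-shears over $B_m$. Otherwise $T$ is \emph{$\xc$-superstable}.
\end{defn}

\begin{rmk} \label{r:enlarge}
If $U \subseteq U'$, the restriction map $Y_J(S,U') \to Y_J(S,U)$ is onto, by
\eqref{sat}. Composing with it shows that a formula which $(S,U)$-shears over
$A$ also $(S,U')$-shears over $A$.
\end{rmk}

\section{Background on the theories}

For $n>k\geq 2$, $T_{n,k}$ is the model completion of the theory of
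$(k+1)$-uniform hypergraphs with no clique of size $n+1$; see Hrushovski
\cite{Hr}. In both $\trg$ and $T_{n,k}$ we write $R$ for the edge relation. We
need only the following standard properties. These theories eliminate
quantifiers. Every small graph, respectively every small $(k+1)$-uniform
hypergraph with no clique of size $n+1$, embeds in $\mon$, and the embedding may
be chosen to extend a given embedding of an induced substructure.

Our first claim reduces unsuperstability to single instances of shearing.

\begin{claim} \label{c:chain}
Let $T$ be $\trg$ or $T_{n,k}$, and let $\xc$ be a countable context. Suppose
that for every $S$ there are $U \supseteq S$ and a nonalgebraic formula
$\varphi(x, \bar{c})$, in one free variable, which $(S,U)$-shears over
$\emptyset$. Then $T$ is $\xc$-unsuperstable.
\end{claim}

\begin{proof}
Using Remark \ref{r:enlarge}, choose nonempty finite sets
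$I_0 \subseteq I_1 \subseteq \cdots$ with union $I$, and nonalgebraic formulas
$\varphi_m(x, \bar{c}_m)$ which $(I_m, I_{m+1})$-shear over $\emptyset$. Let
$C_m$ be the set of vertices occurring in a family witnessing this, and let
$d_m \notin C_m$ satisfy $\varphi_m(x, \bar{c}_m)$.

Take disjoint copies of the structures $C_m \cup \{ d_m \}$, identify all the
$d_m$ to one vertex $d$, and add an isolated vertex $e$. Vertices from different
$C_m$ share no edge, so no forbidden clique is created. Embed the result in
$\mon$, keeping the same names. By quantifier elimination each family still
witnesses shearing over $\emptyset$, and $d$ realizes
$p = \{ \varphi_m(x, \bar{c}_m) : m < \omega \}$.

Let $B_m = \{ e \} \cup \bigcup_{j<m} C_j$. The sets $B_m$ and $C_m$ are
disjoint and no edge meets both. So the type of a tuple from $C_m$ determines
its type over $B_m$, and the $m$th family is indiscernible over $B_m$.
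\end{proof}

\section{Shearing in the random graph}

Throughout this section $\xc = (I, \mk)$ is a countable context. We begin with
the basic example from \cite{MS}.

\begin{expl}
Let $\mk$ be the class of linear orders, $I = J = \mathbb{Q}$, $S = \emptyset$
and $U = \{ 1, 2 \}$, so that $Y_J(S,U)$ is the set of increasing pairs. Regard
$\mathbb{Q}$ as an edgeless subgraph of $\mon$. Each formula
$R(x, v_1) \land \neg R(x, v_2)$ is consistent. Together they are inconsistent,
because the first entry of one pair can be the second entry of another.
\end{expl}

Property $\ocirc$ describes this situation abstractly. Call a binary relation on
$Y_J(S,U)$ \emph{invariant} if whether it holds of $v,w$ depends only on the
quantifier-free type of $vw$. Equivalently, it is defined over $S$ by a possibly
infinitary quantifier-free formula.

\begin{defn}[{\cite[\S 3]{MS}}]
The context $\xc$ has \emph{property $\ocirc$} if for every $S$ there is
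$U \supseteq S$ such that, for every $J$, the set $Y = Y_J(S,U)$ carries
invariant relations $E_1, E_2, F$ as follows: $E_1$ and $E_2$ are equivalence
relations, $F$ defines a nonempty injective partial function from $Y/E_1$ to
$Y/E_2$, and $F(v,v)$ holds for no $v \in Y$.
\end{defn}

We find it easier to work with two functions than with three relations.

\begin{defn} \label{d:coll}
A \emph{collision} on $Y = Y_J(S,U)$ is a pair of functions $f_1, f_2$ from $Y$
to some set such that:
\begin{enumerate}
\item[(a)] the relations $f_i(v) = f_j(w)$, for $i,j \in \{1,2\}$, are invariant;
\item[(b)] $f_1(v) \neq f_2(v)$ for all $v \in Y$;
\item[(c)] $f_1(v) = f_2(w)$ for some $v, w \in Y$.
\end{enumerate}
\end{defn}

Collisions survive changing $J$ and shrinking $S$.

\begin{claim} \label{c:transfer}
If $Y = Y_J(S,U)$ carries a collision, then for every $J'$ and every
$S' \subseteq S$, so does $Y' = Y_{J'}(S',U)$. Moreover, condition $(c)$ for the
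new collision has witnesses in $Y_{J'}(S,U)$.
\end{claim}

\begin{proof}
Let $f_1, f_2$ be a collision on $Y$. On $Y' \times \{ 1,2 \}$ put
$(v,i) \sim (w,j)$ if $vw \equiv v^*w^*$ for some $v^*, w^* \in Y$ with
$f_i(v^*) = f_j(w^*)$. This forces $v \rstr S = w \rstr S$. By \eqref{sat}, any
finitely many members of $Y'$ with the same restriction to $S$ have a
simultaneous copy in $Y$. So by (a), $\sim$ is an equivalence relation. Let
$g_i(v)$ be the class of $(v,i)$. Then $g_1, g_2$ satisfy (a) by definition, and
inherit (b). For (c), use \eqref{sat} to copy the witnesses for $f_1, f_2$ into
$J'$ over $S$.
\end{proof}

Next we show that, apart from equations, collisions are the only source of
shearing in the random graph. In their absence the whole family folds onto one
of its members, and a solution can be pulled back along the fold.

\begin{claim} \label{c:fold}
In $\trg$, suppose $\varphi(\bar{x}, \bar{c})$ $(S,U)$-shears over $A$ and has a
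solution $\bar{d}$ with $\bar{d} \cap \bar{c} \subseteq A$. Then some
$Y_J(S,U)$ carries a collision.
\end{claim}

\begin{proof}
Let $\langle \bar{b}_v : v \in Y \rangle$ witness the shearing, where
$Y = Y_J(S,U)$. Write $b_{v,i}$ for the $i$th entry of $\bar{b}_v$, and $C$ for
the set of all these entries. If $b_{v,i} = b_{w,j}$ for some $v,w,i,j$ with
$c_i \neq c_j$, then by indiscernibility the $i$th and $j$th coordinate
functions form a collision.

Suppose this never happens. Then $\pi(b_{v,i}) = c_i$ is a well defined function
on $C$. Each $\bar{b}_v$ has the same type as $\bar{c}$ over $A$, so we may
extend $\pi$ by the identity on $A$, and it then maps each $A \cup \bar{b}_v$
isomorphically onto $A \cup \bar{c}$. Let $D$ be the set of entries of $\bar{d}$
outside $A$. By hypothesis $D$ is disjoint from $A \cup \bar{c}$. Add to the
graph $A \cup C$ a disjoint copy $\{ d' : d \in D \}$ of the graph $D$, with
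\[ R(d', b) \iff R(d, \pi(b)) \qquad \text{for } b \in A \cup C, \]
and embed the result in $\mon$ over $A \cup C$. Let $\bar{d}'$ be $\bar{d}$ with
each $d \in D$ replaced by $d'$. For every $v$, the tuples $\bar{d}' \bar{b}_v$
and $\bar{d} \bar{c}$ have the same quantifier-free type. So $\bar{d}'$
satisfies every $\varphi(\bar{x}, \bar{b}_v)$, a contradiction.
\end{proof}

\begin{theorem}[Malliaris--Shelah] \label{t:char}
For a countable context $\xc$ the following are equivalent.
\begin{enumerate}
\item $\trg$ is $\xc$-unsuperstable.
\item For every $S$ there are $U \supseteq S$ and $J$ such that $Y_J(S,U)$
carries a collision.
\item $\xc$ has property $\ocirc$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) implies (2). Take $I_m, B_m, p$ as in Definition \ref{d:unss}, and let
$\bar{d}$ realize $p$. Given $S$, choose $m$ so large that $S \subseteq I_m$ and
$\bar{d} \cap \bigcup_j B_j \subseteq B_m$. By Claim \ref{c:fold} some
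$Y_J(I_m, I_{m+1})$ carries a collision. By Claim \ref{c:transfer}, so does
$Y_J(S, I_{m+1})$.

(2) implies (1). Given a collision on $Y_J(S,U)$, embed its set of values in
$\mon$ as an edgeless graph. By (a), the pairs $(f_1(v), f_2(v))$ form an
indiscernible family. The formula $R(x, f_1(t)) \land \neg R(x, f_2(t))$ is
nonalgebraic by (b), and $(S,U)$-shears over $\emptyset$ by (c). Apply Claim
\ref{c:chain}.

(2) is equivalent to (3). By Claim \ref{c:transfer} the choice of $J$ in (2) is
immaterial. A collision gives relations as in $\ocirc$ by
\[ E_i(v,w) \iff f_i(v) = f_i(w), \qquad F(v,w) \iff f_1(v) = f_2(w). \]
Conversely, given $E_1, E_2, F$, take the disjoint union of $Y/E_1$ and $Y/E_2$,
identify the classes matched by $F$, and let $f_i(v)$ be the image of $v/E_i$.
The displayed equivalences then hold, so $f_1, f_2$ is a collision.
\end{proof}

It is also shown in \cite{MS} that $\ocirc$ makes every theory with the
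independence property unsuperstable. This is not needed later, but we include a
proof for completeness. It rests on the familiar fact that the Ramsey property
yields invariant linear orders (compare \cite{KPT}).

\begin{claim} \label{c:ip}
If $\xc$ has $\ocirc$ and $\varphi(\bar{x}, \bar{y})$ has the independence
property in $T$, then $T$ is $\xc$-unsuperstable, as witnessed by instances of
$\varphi(\bar{x}, \bar{y}_1) \land \neg \varphi(\bar{x}, \bar{y}_2)$.
\end{claim}

\begin{proof}
We first show that if $Y_J(S,U)$ carries a collision, then it carries one whose
values are linearly ordered so that the relations $f_i(v) \leq f_j(w)$ are
invariant. Let $f_1, f_2$ be the collision on $Z = Y_J(\emptyset, U)$ given by
Claim \ref{c:transfer}, and order its values arbitrarily. Let $M$ be the set $J$
with the four relations $\theta_{ij}(v,w)$ saying that $v,w \in Z$ and
$f_i(v) \leq f_j(w)$. Apply Definition \ref{d:imc}(3) to
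$\langle r : r \in J \rangle$ in $M$, obtaining $\langle a_r : r \in J \rangle$,
and write $\bar{a}_v = \langle a_{v_r} : r \in U \rangle$. On
$Z \times \{1,2\}$ put $(v,i) \preceq (w,j)$ if
$\theta_{ij}(\bar{a}_v, \bar{a}_w)$ holds. In $M$, totality and transitivity
hold for all members of $Z$, and $\theta_{ij}(v,w) \land \theta_{ji}(w,v)$ is
the invariant relation $f_i(v) = f_j(w)$. Hence $\preceq$ is a linear preorder
whose ties are exactly these equalities. It induces a linear order on the
values, which is invariant by indiscernibility. Now restrict to $Y_J(S,U)$.

By Theorem \ref{t:char}, composing with restriction maps as in Remark
\ref{r:enlarge}, we may choose nonempty finite sets
$I_0 \subseteq I_1 \subseteq \cdots$ with union $I$ and such collisions
$f^m_1, f^m_2 \colon Y_J(I_m, I_{m+1}) \to X_m$. Let $X$ be the ordered sum
$1 + X_0 + X_1 + \cdots$. The independence property gives an indiscernible
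sequence $\langle \bar{e}_\xi : \xi \in X \rangle$ such that every assignment of
truth values to the formulas $\varphi(\bar{x}, \bar{e}_\xi)$ is consistent. Let
$B_m$ be the union of the $\bar{e}_\xi$ with $\xi < X_m$. The family
$v \mapsto \bar{e}_{f^m_1(v)} \bar{e}_{f^m_2(v)}$ is indiscernible over $B_m$.
So, with $t^m$ listing $I_{m+1}$, the formula
\[ \varphi(\bar{x}, \bar{e}_{f^m_1(t^m)}) \land
\neg \varphi(\bar{x}, \bar{e}_{f^m_2(t^m)}) \]
$(I_m, I_{m+1})$-shears over $B_m$ by (c). By (b) these formulas are jointly
consistent.
\end{proof}

\section{Separating the random graph from every $T_{n,k}$}

We now exhibit a context which has no collisions, but for which every $T_{n,k}$
is unsuperstable.

\begin{defn}
Let $\mk_*$ be the class of linear orders expanded by:
\begin{itemize}
\item unary predicates $P_i$ $(i < \omega)$, called \emph{parts} and possibly
empty, which partition the domain and satisfy $P_0 < P_1 < \cdots$;
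\item for each $\ell \geq 3$, an arbitrary $\ell$-uniform hypergraph $Q_\ell$.
\end{itemize}
An \emph{edge} of such a model is an edge of any $Q_\ell$. Let $I_*$ be
$(\omega, <)$ with $P_i = \{ i \}$ and no edges, and let $\xc_* = (I_*, \mk_*)$.
\end{defn}

To see that this is a context we use the following theorem. Recall that
$C \to (B)^A_q$ means that for every $q$-coloring of the copies of $A$ in $C$,
there is a copy of $B$ in $C$ all of whose copies of $A$ have the same color.

\begin{fact}[Ne\v{s}et\v{r}il--R\"odl \cite{NR}, Abramson--Harrington \cite{AH};
see {\cite[Theorem 2.7]{HK}}] \label{f:nr}
For any finite linearly ordered relational structures $A, B$ of the same
signature and any finite $q$, there is a finite linearly ordered structure $C$
of that signature with $C \to (B)^A_q$.
\end{fact}

\begin{claim} \label{c:context}
$\xc_*$ is a countable context.
\end{claim}

\begin{proof}
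Condition \ref{d:imc}(1) is clear, and $I_*$ is not finitely generated. Two
members of $\mk_*$ can be amalgamated disjointly over any common submodel,
possibly empty: add no edges, and amalgamate the orders within each part. The
usual chain construction therefore gives $\aleph_0$-saturated extensions.
Amalgamating many copies of $ur$ over $u$ and applying \eqref{sat} gives the
last condition of Definition \ref{d:context}.

For the Ramsey property, note that if $A, B \in \mk_*$ in Fact \ref{f:nr}, then
we may take $C \in \mk_*$. Indeed, delete the points of $C$ which are not in
exactly one $P_i$, delete the tuples of $Q_\ell$ which violate symmetry or
irreflexivity, and sort the points by part, keeping the order within each part.
None of this disturbs a copy of $A$ or of $B$, so $C \to (B)^A_q$ remains true.

Condition \ref{d:imc}(3) follows by the standard argument of Scow \cite{Scow}.
Given a finite $B \subseteq J$ and finitely many formulas, color the finite
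subsets of $J$, listed increasingly, by the truth values of these formulas on
the tuples $\bar{b}_r$ which they index. Apply the previous paragraph once for
each submodel $A$ of $B$, and embed the resulting $C$ in $J$. This gives a copy
of $B$ in $J$ in which isomorphic subsets have the same color. Now use
compactness.
\end{proof}

The next claim is the reason for making the parts consecutive.

\begin{claim} \label{c:between}
In the context $\xc_*$, for any $v, w \in Y = Y_J(S,U)$ there is $z \in Y$ with
\[ vz \equiv vw \equiv zw. \]
Consequently $Y$ carries no collision.
\end{claim}

\begin{proof}
For $i \in U$, both $v_i$ and $w_i$ lie in $P_i$. Let
$D = \{ i \in U : v_i \neq w_i \}$. Extend the submodel $v \cup w$ to a member
of $\mk_*$ as follows. For $i \in D$ add a new point $z_i$ to $P_i$, between
$v_i$ and $w_i$. For $i \in U \setminus D$ put $z_i = v_i$. For each edge of
$v \cup w$ add two more, one by replacing every $w_i$ in it by $z_i$, and one by
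replacing every $v_i$ in it by $z_i$.

Let $V, Z, W$ be the sets of those $v_i$, $z_i$, $w_i$ respectively with
$i \in D$. Since $v \equiv w \equiv t$, neither $v$ nor $w$ contains an edge. So
each old edge meets both $V$ and $W$, its first copy meets both $V$ and $Z$, and
its second copy meets both $Z$ and $W$. It follows that $v \cup w$ contains only
the old edges, $v \cup z$ only their first copies, and $z \cup w$ only their
second copies. The three pairs are also ordered alike: within a part by the
placement of $z_i$, and across parts because the parts are consecutive. Thus
$vz \equiv vw \equiv zw$. By \eqref{sat} we may take $z$ in $J$, and then
$z \in Y$ because $S \cap D = \emptyset$.

If $f_1, f_2$ were a collision with $f_1(v) = f_2(w)$, invariance would give
\[ f_1(z) = f_2(w) = f_1(v) = f_2(z), \]
contrary to Definition \ref{d:coll}(b).
\end{proof}

\begin{claim} \label{c:tnk}
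Let $n>k\geq 2$. In the context $\xc_*$, for every $S$ there are $U \supseteq S$
and a nonalgebraic formula $\varphi(x, \bar{c})$ of $T_{n,k}$ which
$(S,U)$-shears over $\emptyset$.
\end{claim}

\begin{proof}
Choose $N \subseteq \omega \setminus S$ of size $n$, let $U = S \cup N$, and fix
$J$. Let $H$ be the hypergraph on $\bigcup_{i \in N} P^J_i$ whose edges are
those edges of $Q_{k+1}$ having at most one point in each part. Among any $n+1$
vertices of $H$, two are in the same part and so share no edge. Hence $H$ has no
clique of size $n+1$, and we may regard it as a substructure of $\mon$. By
quantifier elimination, $\langle v \rstr N : v \in Y_J(S,U) \rangle$ is
indiscernible. For $\bar{y} = \langle y_i : i \in N \rangle$ let
\[ \varphi(x, \bar{y}) = \bigwedge_{u \in [N]^k} R(x, \bar{y} \rstr u). \]
The tuple $t \rstr N$ has $n \geq k+1$ entries and no edges. So adding to it any
number of new vertices, each with just the edges required by
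$\varphi(x, t \rstr N)$, creates no clique of size $n+1$. Thus
$\varphi(x, t \rstr N)$ is nonalgebraic.

By \eqref{sat} there are $z_i \in P^J_i$ for $i \in U$, with $z_i = i$ for
$i \in S$, such that the edges contained in $z$ are exactly the
$(k+1)$-element subsets of $z \rstr N$. For each $u \in [N]^k$ the tuple
$z \rstr (S \cup u)$ contains no edge, so it has the same quantifier-free type
as $t \rstr (S \cup u)$. By \eqref{sat} it extends to some $v \in Y_J(S,U)$, and
then $\varphi(x, v \rstr N)$ implies $R(x, z \rstr u)$. A common solution of all
the formulas $\varphi(x, v \rstr N)$ would therefore form a clique of size $n+1$
together with $z \rstr N$. So these formulas are jointly inconsistent.
\end{proof}

\begin{theorem} \label{t:sep}
There is a countable context $\xc$ such that $\trg$ is $\xc$-superstable, while
$T_{n,k}$ is $\xc$-unsuperstable for all $n>k\geq 2$.
\end{theorem}

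\begin{proof}
Take $\xc = \xc_*$, which is a countable context by Claim \ref{c:context}. By
Claim \ref{c:between} and Theorem \ref{t:char}, $\trg$ is $\xc$-superstable. By
Claims \ref{c:tnk} and \ref{c:chain}, each $T_{n,k}$ is $\xc$-unsuperstable.
\end{proof}

\section{Some questions}

The context $\xc_*$ does not distinguish the theories $T_{n,k}$ from one
another. However, the same proofs apply if we keep a single relation $Q_\ell$ in
the signature. For the resulting context $\xc_\ell$, they show that $\trg$ is
superstable and that $T_{n,\ell-1}$ is unsuperstable for all $n \geq \ell$.

\begin{qst}
For which $n$, $k$ and $\ell$ is $T_{n,k}$ $\xc_\ell$-superstable?
\end{qst}

In Claim \ref{c:tnk} the parameter $n$ only counts the parts being used, which
suggests a second question.

\begin{qst}
For fixed $k$, can a countable context separate $T_{n,k}$ from $T_{n',k}$ when
$n \neq n'$?
\end{qst}

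\begin{thebibliography}{99}

\bibitem{AH} F. G. Abramson and L. A. Harrington. ``Models without
indiscernibles.'' J. Symbolic Logic 43 (1978), 572--600.

\bibitem{CPT} A. Chernikov, D. Palac\'in, and K. Takeuchi. ``On
$n$-dependence.'' Notre Dame J. Form. Log. 60 (2019), 195--214. arXiv:1411.0120.

\bibitem{Hr} E. Hrushovski. ``Pseudo-finite fields and related structures.'' In
\emph{Model Theory and Applications}, Quad. Mat. 11 (2002), 151--212.

\bibitem{HK} J. Hubi\v{c}ka and M. Kone\v{c}n\'y. ``Twenty years of
Ne\v{s}et\v{r}il's classification programme of Ramsey classes.''
arXiv:2501.17293.

\bibitem{KPT} A. S. Kechris, V. G. Pestov, and S. Todor\v{c}evi\'c.
``Fra\"iss\'e limits, Ramsey theory, and topological dynamics of automorphism
groups.'' Geom. Funct. Anal. 15 (2005), 106--189.

\bibitem{MS-int} M. Malliaris and S. Shelah. ``A new look at interpretability
and saturation.'' Ann. Pure Appl. Logic 170 (2019), 642--671. arXiv:1709.04899.

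\bibitem{MS-sep} M. Malliaris and S. Shelah. ``A separation theorem for simple
theories.'' Trans. Amer. Math. Soc. 375 (2022), 1171--1205. arXiv:1810.09604.

\bibitem{MS} M. Malliaris and S. Shelah. ``Shearing in some simple rank one
theories.'' Israel J. Math. 257 (2023), 481--518. arXiv:2109.12642.

\bibitem{NR} J. Ne\v{s}et\v{r}il and V. R\"odl. ``Partitions of finite
relational and set systems.'' J. Combin. Theory Ser. A 22 (1977), 289--312.

\bibitem{Scow} L. Scow. ``Indiscernibles, EM-types, and Ramsey classes of
trees.'' Notre Dame J. Form. Log. 56 (2015), 429--447. arXiv:1208.2991.

\end{thebibliography}

\end{document}
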